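\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Off-Diagonal Heat Kernel Estimates without Iteration]
{Upper Off-Diagonal Heat Kernel Estimates in a Degenerate Ergodic
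Environment without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Taylor's upper off-diagonal heat kernel estimate
for symmetric diffusions on $\bbR^d$, $d\geq 2$, with general speed measure
in a degenerate ergodic environment. It rests on one linear differential
inequality for a weighted $L^2$ norm, derived from the classical
Sobolev--Poincar\'e inequality on a single ball. The coefficients need not
be continuous, the estimate covers all positive times, and the constant $8$
in the Gaussian exponent may be replaced by any number greater than $4$.
Together with the known local limit theorem, this yields the scaling limit
of the Green's function by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the heat kernel of the formal operator
\[
\mathcal L^\om u(x)=\frac{1}{\theta^\om(x)}
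\nabla\cdot\big(a^\om(x)\nabla u(x)\big),\qquad x\in\bbR^d,
\]
whose coefficient matrix $a^\om$ and speed measure $\theta^\om$ are random.
The environment is a probability space $(\Omega,\mathcal G,\bbP)$ carrying
a group of translations $\{\tau_x\}_{x\in\bbR^d}$. On it we are given a
random symmetric $d\times d$ matrix $a$ and random variables
$\theta,\la,\La$ with values in $(0,\infty)$. Each defines a field, as in
$a^\om(x):=a(\tau_x\om)$. Our standing assumption is that of \cite{Tay21}.

\begin{assumption}\label{ass}
The action $(x,\om)\mapsto\tau_x\om$ is jointly measurable, preserves
$\bbP$ and is ergodic. For $\bbP$-a.e.~$\om$,
\[
\la^\om(x)|\zeta|^2\leq\zeta\cdot a^\om(x)\zeta\leq\La^\om(x)|\zeta|^2
\qquad\text{for all }x,\zeta\in\bbR^d,
\]
and $\La^\om$, $1/\la^\om$, $\theta^\om$, $1/\theta^\om$ belong to
$L^\infty_{\mathrm{loc}}(\bbR^d)$.
\end{assumption}

The degeneracy of the environment is measured, for $p,q,r\in(1,\infty]$, by
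\[
M_1(p,q,r):=\bbE[\theta^r]+\bbE[\la^{-q}]+\bbE[\La^p\theta^{1-p}].
\]
If $r$, $q$ or $p$ is infinite, the corresponding term is read as the
essential supremum of $\theta$, $1/\la$ or $\La/\theta$.

The operator is realised through the Dirichlet form
\begin{equation}\label{eq:form}
\cE^\om(u,v):=\int_{\bbR^d}\nabla u\cdot a^\om\nabla v\,dx
\end{equation}
on $L^2(\bbR^d,\theta^\om dx)$, whose domain $\cF^\theta$ is the closure of
$C_0^\infty(\bbR^d)$ in the form norm. Let $P_t$ be its semigroup. As in
\cite[Section~1]{Tay21} and \cite{CD16}, the heat kernel
$p_\theta^\om(t,x,y)$ is the density of $P_t$ with respect to
$\theta^\om dx$, in the version that is jointly continuous in $x$ and $y$.
Its spatial decay is expressed in the intrinsic metric
\[
d_\theta^\om(x,y):=\sup\big\{\phi(y)-\phi(x)\,:\,\phi\in C^1(\bbR^d),\
\Gamma^\om(\phi)\leq1\big\},\qquad
\Gamma^\om(\phi):=\frac{\nabla\phi\cdot a^\om\nabla\phi}{\theta^\om}.
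\]

For this model Chiarini and Deuschel proved a quenched invariance principle
\cite{CD16} and a local limit theorem \cite{CD15}. Taylor
\cite[Theorem~1.3]{Tay21} then obtained the following off-diagonal
estimate. Suppose in addition that $a^\om$ and $\theta^\om$ are continuous,
and that $M_1(p,q,r)<\infty$ with
$\frac1r+\frac1q+\frac1{p-1}\frac{r-1}{r}<\frac2d$. Then almost surely, for
all $x,y\in\bbR^d$ and all $\sqrt t$ above a random threshold depending
on~$x$,
\begin{equation}\label{eq:taylor}
p_\theta^\om(t,x,y)\leq c\,t^{-\frac d2}
\Big(1+\frac{|x-y|}{\sqrt t}\Big)^\gamma
\exp\Big(-\frac{d_\theta^\om(x,y)^2}{8t}\Big).
\end{equation}

The proof in \cite{Tay21} follows Davies' perturbation method \cite{Dav87}.
Energy estimates for all powers of a perturbed solution feed a Moser
iteration, and a second iteration lowers the exponent in the resulting
maximal inequality. A duality argument and regularity theory for
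$d_\theta^\om$ complete the proof. The analogous results on graphs
\cite{ADS16,ADS19,KR22} also combine the methods of Davies and Moser.
Another established route is to prove on-diagonal bounds first, and then to
add the Gaussian factor by the iteration of Grigor'yan \cite{Gri97} or the
Phragm\'en--Lindel\"of argument of Coulhon and Sikora \cite{CS08}. For
degenerate random walks, on-diagonal bounds come from the anchored Nash
inequalities of Mourrat and Otto \cite{MO16}, recently extended to general
speed measures in \cite{ACSY26}.

Our purpose is to reach \eqref{eq:taylor} directly, with no maximal
inequality and no prior on-diagonal bound. The argument gives a slightly
stronger statement.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $D>4$. Suppose that Assumption~\ref{ass} holds and that
$M_1(p,q,r)<\infty$ for some $p,q,r\in(1,\infty]$ with
\begin{equation}\label{eq:pqr}
\frac1r+\frac1q+\frac1p\,\frac{r-1}{r}<\frac2d.
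\end{equation}
There are constants $\gamma=\gamma(d,p,q,r)>0$ and
$c_1=c_1(d,p,q,r,D,M_1)$ with the following property. For
$\bbP$-a.e.~$\om$ and every $x\in\bbR^d$ there is
$N^\om(x)\in(0,\infty)$ such that, for all $y\in\bbR^d$ and all $t>0$,
\begin{equation}\label{eq:main}
p_\theta^\om(t,x,y)\leq c_1\,t^{-\frac d2}
\Big(1+\frac{N^\om(x)+|x-y|}{\sqrt t}\Big)^\gamma
\exp\Big(-\frac{d_\theta^\om(x,y)^2}{Dt}\Big).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Taylor's condition on $p,q,r$ implies \eqref{eq:pqr}. Taking $D=8$
and $\sqrt t>N^\om(x)$ therefore gives \cite[Theorem~1.3]{Tay21} in full.
\item The dependence of $c_1$ on the moments is not displayed in the
statement in \cite{Tay21}, but is present in its proof. It is unavoidable,
since $a=\epsilon\,\mathrm{Id}$ and $\theta=\epsilon$ give the kernel
$\epsilon^{-1}(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}$. The same example rules out
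$D<4$.
\item The lower estimate \cite[Theorem~1.6]{Tay21} is a separate result,
proved under finite range dependence, and is not treated here.
\end{enumerate}
\end{remark}

After rescaling, both $x$ and $y$ lie in $B(0,1/2)$ and the coefficients
are controlled in an integral sense on $B(0,1)$. We then differentiate the
$L^2$ norm of $e^{\xi_t}P_tf$, where
\[
\xi_t=\frac{\psi^2}{Dt}+\frac{\eta}{t^{\delta}}.
\]
Here $\psi$ is a truncated test function from the definition of
$d_\theta^\om$, the function $\eta$ equals $0$ on $B(0,1/2)$ and $1$ outside
$B(0,1)$, and $\delta>0$ is small. The time derivative of the weight damps
the solution at rate at least $\delta\xi_t/t$, which disposes of the region
where $\xi_t$ is large. In the remaining region the weight is bounded, so
the $L^1$ bound on $P_tf$ can be used as in the on-diagonal argument of
Nash. Because of the term $\eta/t^\delta$, that region also lies inside
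$B(0,1)$, where a Sobolev inequality is available.

Most ingredients are classical. Combining the energy identity with the
$L^1$ bound is the idea of Nash \cite{Nas58}. Time-dependent Gaussian
weights go back to Aronson \cite{Aro67}, and their confining effect is
familiar from self-similar variables \cite{EK87}. The passage from weighted
$L^2$ bounds to pointwise bounds is that of Grigor'yan \cite{Gri97}, and
Lemma~\ref{lem:sobolev} is a variant of inequalities in
\cite[Section~2]{CD15}. Closest in spirit is \cite{MO16}, where a growing
polynomial weight compensates for the lack of a global Nash inequality,
and two coupled differential inequalities result. What we have not found in
the literature is the weight $\eta/t^\delta$, and the use of the damping to
obtain localisation, on-diagonal decay and the Gaussian factor from one
inequality.

Since \eqref{eq:main} includes small times, the scaling limit
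\cite[Theorem~1.8]{Tay21} for the Green's function
$g^\om(x,y):=\int_0^\infty p_\La^\om(t,x,y)\,dt$ needs no separate long
range bound. We state it with the pole at the origin. Let $k_t^\Sigma$ be
the centred Gaussian density with covariance $t\Sigma$, where $\Sigma$ is
the deterministic positive definite matrix in the local limit theorem
\eqref{eq:llt} below.

\begin{corollary}\label{cor:green}
Let $d\geq3$ and let Assumption~\ref{ass} hold. Suppose that
$\La\in L^p(\bbP)$ and $1/\la\in L^q(\bbP)$, where $p,q\in(1,\infty]$ and
$\frac1p+\frac1q<\frac2d$. Then for $0<r_1<r_2$ and $\bbP$-a.e.~$\om$,
\[
\lim_{n\to\infty}\ \sup_{r_1\leq|x|\leq r_2}
\Big|n^{d-2}g^\om(0,nx)-\frac1{\bbE[\La]}\int_0^\infty k_t^\Sigma(x)\,dt
\Big|=0.
\]
\end{corollary}

\noindent\textbf{Notation and Structure of the Paper.}
We write $B(x,R)$ for the open Euclidean ball, $s_*:=s/(s-1)$ for the
conjugate exponent, and $d\mu:=\theta\,dx$. The inner product of $L^2(\mu)$
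is $(\cdot,\cdot)_\theta$. Norms are not averaged:
\[
\norm{f}_{s,G}:=\Big(\int_G|f|^s\,dx\Big)^{1/s},\qquad
\norm{f}_{s,G,\theta}:=\Big(\int_G|f|^s\,d\mu\Big)^{1/s},\qquad
\norm{f}_{s,\theta}:=\norm{f}_{s,\bbR^d,\theta}.
\]
Section~\ref{sec:nash} contains the whole proof of Theorem~\ref{thm:main},
and Section~\ref{sec:green} that of Corollary~\ref{cor:green}.

\section{Nash's Method}\label{sec:nash}

As \eqref{eq:pqr} is strict, we may replace any infinite exponent by a
large finite one, and $M_1$ stays finite. So let $p,q,r<\infty$ and put
\begin{equation}\label{eq:nu}
\nu:=\frac{1-\frac1r}{\frac2d-\frac1q-\frac1r},\qquad
\gamma:=2\nu-d=\frac{\frac dq+\frac{d-2}{r}}{\frac2d-\frac1q-\frac1r}>0.
\end{equation}
In particular $\nu>1$, while \eqref{eq:pqr} says that $\nu<p$.

Until Section~\ref{sub:final} the argument is deterministic and we drop
$\om$. We fix coefficients with the ellipticity and local boundedness
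properties of Assumption~\ref{ass}, and suppose that on $B:=B(0,1)$,
\begin{equation}\label{eq:M}
\int_B\big(\theta^r+\la^{-q}+\La^p\theta^{1-p}\big)\,dx\leq M.
\end{equation}
The letter $c$ denotes constants that depend only on $d,p,q,r,D,M$ and may
change from line to line. Thus $\norm{\theta}_{r,B}$,
$\norm{1/\la}_{q,B}$ and $\norm{\La/\theta}_{p,B,\theta}$ are at most $c$.

We use the following standard properties of the semigroup of a Dirichlet
form \cite[Chapter~1]{FOT11}. It is self-adjoint and strongly continuous on
$L^2(\mu)$, and it contracts the $L^1(\mu)$ norm. For $f\in L^2(\mu)$ and
$t>0$ we have $P_tf\in\cF^\theta$, the map $t\mapsto P_tf$ is $C^1$ in
$L^2(\mu)$, and
\begin{equation}\label{eq:caloric}
(\partial_tP_tf,w)_\theta=-\cE(P_tf,w)\qquad\text{for all }w\in\cF^\theta.
\end{equation}
By local boundedness, $\cF^\theta\subset W^{1,2}_{\mathrm{loc}}(\bbR^d)$
and \eqref{eq:form} holds on all of $\cF^\theta$. Finally, if $h$ is
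locally Lipschitz and both $h$ and $\Gamma(h)$ are essentially bounded,
then $h\cF^\theta\subset\cF^\theta$. Indeed, for $u\in C_0^\infty$
mollification shows that $hu\in\cF^\theta$, and the bound
$\cE(hu,hu)\leq2\norm{h}_\infty^2\cE(u,u)
+2\norm{\Gamma(h)}_\infty\norm{u}_{2,\theta}^2$
extends this to the closure.

\subsection{Sobolev Inequality}

The classical Sobolev--Poincar\'e inequality \cite[Section~4.5.2]{EG92}
states that, for $1\leq m<d$ and $v\in W^{1,m}(B)$ with Lebesgue mean
$\bar v$ over $B$,
\begin{equation}\label{eq:SP}
\norm{v-\bar v}_{\frac{dm}{d-m},B}\leq C(d,m)\,\norm{\nabla v}_{m,B}.
\end{equation}

\begin{lemma}\label{lem:sobolev}
For all $v\in\cF^\theta$ we have
$\norm{v}_{2\nu_*,B,\theta}^2\leq
c\,\big(\cE(v,v)+\norm{v}_{2,\theta}^2\big)$.
\end{lemma}

\begin{proof}
Let $s:=2\nu_*$ and $m:=2q/(q+1)\in(1,2)$. By \eqref{eq:nu},
$\frac1{sr_*}=\frac12(1+\frac1q-\frac2d)=\frac1m-\frac1d$. Hence
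\eqref{eq:SP}, preceded and followed by H\"older's inequality, gives
\[
\norm{v-\bar v}_{s,B,\theta}^2
\leq\norm{\theta}_{r,B}^{2/s}\,\norm{v-\bar v}_{sr_*,B}^2
\leq c\,\norm{\nabla v}_{m,B}^2
\leq c\,\norm{1/\la}_{q,B}\,\cE(v,v).
\]
For the constant function $\bar v$, the triangle and H\"older inequalities
give
\[
\norm{\bar v}_{s,B,\theta}
=\mu(B)^{\frac1s-\frac12}\norm{\bar v}_{2,B,\theta}
\leq\mu(B)^{\frac1s-\frac12}\norm{v}_{2,\theta}
+\norm{v-\bar v}_{s,B,\theta}.
\]
It remains to bound $\mu(B)$ from below. Since $\la\leq\La$,
\[
|B|^2\leq\norm{1/\la}_{1,B}\,\norm{\La}_{1,B}
\leq c\,\norm{\La/\theta}_{p,B,\theta}\,\mu(B)^{1/p_*}
\leq c\,\mu(B)^{1/p_*}.\qedhere
\]
\end{proof}

\subsection{Weighted Estimate for the Cauchy Problem}

The next proposition is the main step.

\begin{proposition}\label{prop:weighted}
There is $t_0=t_0(d,p,q,r,D,M)\in(0,1]$ with the following property. Let
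$\psi$ be bounded and locally Lipschitz with $\Gamma(\psi)\leq1$ a.e. Let
$f\in L^2(\mu)$ vanish outside $B(0,1/2)\cap\{\psi=0\}$ and satisfy
$\norm{f}_{1,\theta}\leq1$. Then
\[
\big\lVert e^{\psi^2/(Dt)}P_tf\big\rVert_{2,\theta}^2\leq c\,t^{-\nu}
\qquad\text{for }0<t\leq t_0.
\]
\end{proposition}

\begin{proof}
\emph{The weight.} Since $D>4$ and $\nu<p$, we can fix $\delta>0$ so small
that
\[
\tfrac4D(1+\delta)\leq1-\delta\qquad\text{and}\qquad
2\delta+\tfrac\nu p<1.
\]
Let $\eta(z):=((2|z|-1)\vee0)\wedge1$, so that
$\Gamma(\eta)\leq4(\La/\theta)\mathbf 1_B$, and set
$\xi_t:=\psi^2/(Dt)+t^{-\delta}\eta$. Then
\[
t\,\partial_t\xi_t=-\frac{\psi^2}{Dt}-\delta\,t^{-\delta}\eta,\qquad
t\,\Gamma(\xi_t)\leq(1+\delta)\,\frac4D\,\frac{\psi^2}{Dt}
+\Big(1+\frac1\delta\Big)t^{1-2\delta}\,\Gamma(\eta).
\]
Adding these gives
\begin{equation}\label{eq:weight}
t\big(\partial_t\xi_t+\Gamma(\xi_t)\big)
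\leq-\delta\,\xi_t+c\,t^{1-2\delta}\,\frac\La\theta\,\mathbf 1_B.
\end{equation}

\emph{The energy identity.} The weight is singular at $t=0$, so we start
the evolution at a time $\sigma\in(0,1)$. For $\sigma\leq t\leq1$ put
\[
v=v_t:=e^{\xi_t}P_{t-\sigma}f,\qquad I(t):=\norm{v_t}_{2,\theta}^2.
\]
The map $t\mapsto e^{\xi_t}$ is $C^1$ in $L^\infty$, so $I$ is continuous
on $[\sigma,1]$ and $C^1$ on $(\sigma,1]$. Also
$I(\sigma)=\norm{f}_{2,\theta}^2$, because $\xi_\sigma=0$ wherever
$f\neq0$. Let $t>\sigma$. As $\xi_t$ and $\Gamma(\xi_t)$ are essentially
bounded, $v$ and $e^{\xi_t}v$ lie in $\cF^\theta$. By \eqref{eq:caloric}
and the symmetry of $a$,
\[
\tfrac12I'
=-\cE(e^{-\xi_t}v,e^{\xi_t}v)+\int v^2\,\partial_t\xi_t\,d\mu
=-\cE(v,v)+\int v^2\big(\partial_t\xi_t+\Gamma(\xi_t)\big)\,d\mu.
\]
Write $Q:=t\,\cE(v,v)+I$ and $K:=(\nu+3)/2$. Multiplying by $t$, using
\eqref{eq:weight} and adding $(K-1)I$ to both sides, we obtain
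\begin{equation}\label{eq:energy}
\tfrac12\big(tI'+(\nu+1)I\big)\leq-Q
+\underbrace{c\,t^{1-2\delta}\int_Bv^2\La\,dx}_{J_1}
+\underbrace{\int(K-\delta\xi_t)\,v^2\,d\mu}_{J_2}.
\end{equation}

\emph{Absorbing the two terms.} By Lemma~\ref{lem:sobolev} and $t\leq1$,
\begin{equation}\label{eq:Q}
\norm{v}_{2,\theta}^2\leq Q,\qquad
\norm{v}_{2\nu_*,B,\theta}^2\leq c\,Q/t.
\end{equation}
For $J_1$ we apply H\"older's inequality and interpolate $L^{2p_*}$
between $L^{2\nu_*}$ and $L^2$:
\[
\int_Bv^2\La\,dx
\leq\norm{\La/\theta}_{p,B,\theta}\,\norm{v}_{2p_*,B,\theta}^2
\leq c\,\norm{v}_{2\nu_*,B,\theta}^{2\nu/p}\,
\norm{v}_{2,\theta}^{2-2\nu/p}
\leq c\,t^{-\nu/p}\,Q.
\]
Thus $J_1\leq c\,t^{1-2\delta-\nu/p}\,Q$, with a positive power of $t$. We
may therefore fix $t_0\in(0,1]$, depending only on $d,p,q,r,D,M$, such that
$\delta\,t_0^{-\delta}\geq K$ and $J_1\leq Q/2$ for $t\leq t_0$.

Let $t\leq t_0$. The integrand of $J_2$ can be positive only on
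$G:=\{\delta\xi_t<K\}$. Outside $B$ we have
$\delta\xi_t\geq\delta\,t^{-\delta}\geq K$, so $G\subset B$. Moreover
\[
\norm{v}_{1,G,\theta}\leq e^{K/\delta}\,\norm{P_{t-\sigma}f}_{1,\theta}
\leq e^{K/\delta}.
\]
Interpolating $L^2$ between $L^{2\nu_*}$ and $L^1$, and then using
\eqref{eq:Q} and Young's inequality,
\[
J_2\leq K\norm{v}_{2,G,\theta}^2
\leq K\norm{v}_{2\nu_*,B,\theta}^{\frac{2\nu}{\nu+1}}\,
\norm{v}_{1,G,\theta}^{\frac2{\nu+1}}
\leq c\,(Q/t)^{\frac\nu{\nu+1}}
\leq\tfrac12Q+c\,t^{-\nu}.
\]

\emph{Conclusion.} For $\sigma<t\leq t_0$, \eqref{eq:energy} now reads
$tI'+(\nu+1)I\leq c\,t^{-\nu}$, that is,
\[
\big(t^{\nu+1}I\big)'\leq c.
\]
Integrating from $\sigma$ to $t$ and using $\eta\geq0$, we find
\[
t^{\nu+1}\big\lVert e^{\psi^2/(Dt)}P_{t-\sigma}f\big\rVert_{2,\theta}^2
\leq t^{\nu+1}I(t)\leq\sigma^{\nu+1}\norm{f}_{2,\theta}^2+c\,t.
\]
Let $\sigma\downarrow0$ with $t$ fixed. The claim follows because $\psi$ is
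bounded and $P_{t-\sigma}f\to P_tf$ in $L^2(\mu)$.
\end{proof}

\subsection{Heat Kernel Bound}

We apply Proposition~\ref{prop:weighted} once at $x$ and once at $y$.

\begin{proposition}\label{prop:kernel}
For all $x,y\in B(0,1/2)$ and $0<t\leq t_0$,
\[
p_\theta(t,x,y)\leq c\,t^{-\nu}\exp\Big(-\frac{d_\theta(x,y)^2}{Dt}\Big).
\]
\end{proposition}

\begin{proof}
Let $0<\ell<d_\theta(x,y)$. By the definition of $d_\theta$, after adding a
constant, there is $\phi\in C^1(\bbR^d)$ with $\Gamma(\phi)\leq1$,
$\phi(x)<0$ and $\phi(y)>\ell$. Put $\psi:=(\phi\vee0)\wedge\ell$. If
$d_\theta(x,y)=0$, take instead $\ell=0$ and $\psi=0$. In either case
$\Gamma(\psi)\leq1$ a.e., $\psi$ vanishes near $x$, and $\ell-\psi$ vanishes
near $y$.

Let $f_x$ and $f_y$ be the indicator functions of $B(x,\epsilon)$ and
$B(y,\epsilon)$, normalised in $L^1(\mu)$. For small $\epsilon$,
Proposition~\ref{prop:weighted} applies at time $t/2$ to the pairs
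$(\psi,f_x)$ and $(\ell-\psi,f_y)$. Since
$2\psi^2+2(\ell-\psi)^2\geq\ell^2$, the Cauchy--Schwarz inequality gives
\begin{align*}
(f_x,P_tf_y)_\theta&=(P_{t/2}f_x,P_{t/2}f_y)_\theta\\
&\leq e^{-\frac{\ell^2}{Dt}}\,
\big\lVert e^{\frac{2\psi^2}{Dt}}P_{t/2}f_x\big\rVert_{2,\theta}\,
\big\lVert e^{\frac{2(\ell-\psi)^2}{Dt}}P_{t/2}f_y\big\rVert_{2,\theta}
\leq c\,t^{-\nu}e^{-\frac{\ell^2}{Dt}}.
\end{align*}
The left-hand side is the $\mu\otimes\mu$-average of
$p_\theta(t,\cdot,\cdot)$ over $B(x,\epsilon)\times B(y,\epsilon)$, so it
tends to $p_\theta(t,x,y)$ as $\epsilon\downarrow0$. This is the only use
of the continuity of the kernel in this section. Finally let
$\ell\uparrow d_\theta(x,y)$.
\end{proof}

\subsection{Upper Off-Diagonal Estimate}\label{sub:final}

It remains to choose a scale at which \eqref{eq:M} holds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F:=\theta^r+\la^{-q}+\La^p\theta^{1-p}$ and $M:=2|B|\,M_1(p,q,r)$. By
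the spatial ergodic theorem, $R^{-d}\int_{B(0,R)}F^\om\,dz\to M/2$ for
$\bbP$-a.e.~$\om$. Fix such an $\om$. Since $B(x,R)\subset B(0,R+|x|)$, for
every $x\in\bbR^d$ there is $N^\om(x)\in(0,\infty)$ with
\begin{equation}\label{eq:ergodic}
R^{-d}\int_{B(x,R)}F^\om\,dz\leq M\qquad\text{for all }R\geq N^\om(x).
\end{equation}
Given $x,y\in\bbR^d$ and $t>0$, set
\[
R:=N^\om(x)+2|x-y|+\sqrt{t/t_0},\qquad
\tilde y:=(y-x)/R,\qquad\tilde t:=t/R^2.
\]
Then $|\tilde y|<1/2$ and $\tilde t\leq t_0$. Define
$\tilde a(z):=a^\om(x+Rz)$, and likewise
$\tilde\theta,\tilde\la,\tilde\La$. These coefficients satisfy \eqref{eq:M}
by \eqref{eq:ergodic}. By a change of variables, their heat kernel
$\tilde p$ and intrinsic metric $\tilde d$ satisfy
\[
p_\theta^\om(t,x,y)=R^{-d}\,\tilde p(\tilde t,0,\tilde y),\qquad
d_\theta^\om(x,y)=R\,\tilde d(0,\tilde y).
\]
Proposition~\ref{prop:kernel} therefore yields
\[
p_\theta^\om(t,x,y)\leq c\,R^{-d}\Big(\frac{R^2}{t}\Big)^{\nu}
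\exp\Big(-\frac{d_\theta^\om(x,y)^2}{Dt}\Big).
\]
As $R^{-d}(R^2/t)^\nu=t^{-d/2}(R/\sqrt t)^\gamma$, inserting the value of
$R$ gives \eqref{eq:main}.
\end{proof}

\section{Green's Function Scaling Limit}\label{sec:green}

Here, and only here, we use the local limit theorem
\cite[Theorem~1.1]{CD15}. Under the hypotheses of
Corollary~\ref{cor:green}, it provides a deterministic positive definite
matrix $\Sigma$ such that, for $\bbP$-a.e.~$\om$ and locally uniformly in
$t\in(0,\infty)$,
\begin{equation}\label{eq:llt}
\Delta_n(t):=\sup_{r_1\leq|x|\leq r_2}
\big|n^dp_\La^\om(n^2t,0,nx)-\bbE[\La]^{-1}k_t^\Sigma(x)\big|
\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:green}]
Theorem~\ref{thm:main} applies with $\theta=\La$, $D=8$ and the exponents
$(\infty,q,p)$ in place of $(p,q,r)$. Linear functions of unit slope are
admissible in the definition of $d_\La^\om$, so
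$d_\La^\om(x,y)\geq|x-y|$. For $n\geq N^\om(0)$, $r_1\leq|x|\leq r_2$ and
all $t>0$ we get
\[
n^dp_\La^\om(n^2t,0,nx)\leq c_1\,t^{-\frac d2}
\Big(1+\frac{1+r_2}{\sqrt t}\Big)^\gamma e^{-r_1^2/(8t)}.
\]
Since $d\geq3$, the right-hand side is integrable over $(0,\infty)$, and so
is $\sup_{|x|\geq r_1}k_t^\Sigma(x)$. By \eqref{eq:llt} and dominated
convergence, $\int_0^\infty\Delta_n(t)\,dt\to0$. This proves the claim,
because $n^{d-2}g^\om(0,nx)=\int_0^\infty n^dp_\La^\om(n^2t,0,nx)\,dt$.
\end{proof}

\end{document}
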